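\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\bk}[1]{\langle #1 \rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Cpx}{\mathbb{C}}
\newcommand{\Qua}{\mathbb{H}}
\newcommand{\Cay}{\mathbb{O}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfGt}{\mathsf{G}_2}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\su}{\mathfrak{su}}

\title[Fake $\RP^{13}$: short proofs]{Short proofs for fake $13$-projective spaces \\ with cohomogeneity one actions}
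\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C. He and P. Rajan identified certain quotients $P^{13}_k$ of $13$-spheres in Shimada's $15$-spheres with quotients of Brieskorn varieties. They deduced that many of them are fake projective spaces, and proved that for odd $k\geq 3$ none has an $\SO(2)\times\sfGt$ invariant metric of non-negative sectional curvature. We give short proofs of these theorems. The identification is written down explicitly using complexified octonions. The curvature obstruction is found on a totally geodesic $7$-dimensional submanifold, where it comes from two commuting Killing fields. We also show that the $13$-dimensional Brieskorn varieties of even degree do carry such metrics, which answers a question of He and Rajan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The orbit space of a smooth free involution on a sphere has the homotopy type of a real projective space. It is called \emph{fake} when it is not diffeomorphic to one. Hirsch and Milnor \cite{HM} found the first examples inside Milnor's $7$-spheres. Rajan and Wilhelm \cite{RW} carried their construction over to Shimada's $15$-spheres $\Sigma^{15}_k$, $k$ odd \cite{Sh}. This gives a $13$-sphere $\sph^{13}_k\subset\Sigma^{15}_k$ with a free involution $T$, and a quotient $P^{13}_k=\sph^{13}_k/T$. In \cite{HR}, He and Rajan proved the following.

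\begin{thm}\label{thm:fake}
If $k$ is odd and $k\not\equiv\pm1 \bmod 256$, then $P^{13}_k$ is a fake projective space.
\end{thm}

The group $\sfG=\SO(2)\times\sfGt$ acts with cohomogeneity one on $\sph^{13}_k$, by restricting an action of Davis \cite{Da}. It also acts on the Brieskorn variety $M^{13}_k$, commuting with a free involution $I$; see Section 2. By a theorem of Atiyah and Bott, Theorem \ref{thm:fake} is a consequence of the next result of \cite{HR}.

\begin{thm}\label{thm:diffeo}
Let $k$ be odd. There is a $\sfG$-equivariant diffeomorphism $\sph^{13}_k\to M^{13}_{\abs k}$ that carries $T$ to $I$. In particular $P^{13}_k$ and $M^{13}_{\abs k}/I$ are equivariantly diffeomorphic.
\end{thm}

\begin{rem}
The proof in \cite{HR} computes and compares the isotropy groups of the two actions. We give the map instead: up to rescaling, it is
\[
(u,v)\mapsto\left(-(1+iu)(1+i\bar u),\ (1+iu)^kv\right).
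\]
Dur\'an and P\"uttmann \cite{DP} obtained a different explicit diffeomorphism, from the Euclidean $13$-sphere to $M^{13}_3$, using geodesics of the Gromoll-Meyer sphere.
\end{rem}

We turn to curvature. Grove and Ziller \cite{GZ} showed that the $5$-dimensional Brieskorn varieties have non-negatively curved cohomogeneity one metrics. Grove, Verdiani, Wilking and Ziller \cite{GVWZ} ruled out such metrics with symmetry $\SO(2)\times\SO(n)$ on $M^{2n-1}_d$ for $n\geq4$ and $d\geq3$. Most of \cite{HR} is devoted to the smaller group $\sfG$. Metrics are $C^\infty$ throughout, as they are there.

\begin{thm}\label{thm:obstruction}
Let $k\geq3$ be odd. No $\sfG$-invariant metric on $M^{13}_k$ has non-negative sectional curvature.
\end{thm}

Lifting metrics to the double cover gives the following.

\begin{cor}
For odd $k\geq3$, no $\sfG$-invariant metric on $P^{13}_k$ has non-negative sectional curvature.
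\end{cor}

The proof in \cite{HR} describes an invariant metric by ten functions, computes more than ten components of its curvature tensor, and ends with an analysis of quartic polynomials. Our starting point is that an involution in $\sfG$ has fixed point set $M^7_k$, on which its centralizer acts as $\SO(2)\times\SO(4)$. On this submanifold a single function $\delta$ matters. Symmetry forces $\delta$ to vanish to infinite order at a singular orbit, and the Gauss equation for one family of flat tori forbids this.

\begin{rem}\label{rem:credit}
The plan of the argument on $M^7_k$ comes from \cite[Section 2]{GVWZ}. That paper produces parallel Jacobi fields by second variation and a differential inequality from commuting Killing fields. A remark there also combines this inequality with the Weyl group in odd degree. Our reduction and the case $n=4$ of \cite[Theorem A]{GVWZ} would already give Theorem \ref{thm:obstruction}, but we do not quote that result. The metrics in \cite[Section 1]{GVWZ} are described using the irreducibility of an isotropy representation that splits when $n=4$, which amounts to assuming $a=b$ in (\ref{eqn:symmetry}) below. We give a complete proof for all invariant metrics.
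\end{rem}

He and Rajan asked what happens in even degree $d\geq4$. There the answer is the opposite.

\begin{thm}\label{thm:even}
For every even $d\geq2$, $M^{13}_d$ has a $\sfG$-invariant metric of non-negative sectional curvature.
\end{thm}

Theorems \ref{thm:fake} and \ref{thm:diffeo} are proved in Section 3, Theorem \ref{thm:obstruction} in Sections 4--6, and Theorem \ref{thm:even} in Section 7. No result of \cite{HR} is used.

\section{Preliminaries}

This section fixes the notation for the two families of $\sfG$-manifolds.

\subsection{The spheres $\sph^{13}_k$ and the Davis action}
Let $\Cay$ denote the octonions, with automorphism group $\sfGt$. Any two octonions generate an associative subalgebra. We omit brackets when working in such a subalgebra or in its complexification.

Write $k=m-n$ with $m+n=1$. Shimada's sphere $\Sigma^{15}_k$ consists of two copies of $\Cay\times\sph^7$, glued for $u\neq0$ by
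\[
(u',v')=\left(u/\abs{u}^2,\ u^mvu^n/\abs u\right).
\]
The involution $T$ changes the signs of $v$ and $v'$, and $\sfGt$ acts diagonally in each chart. An element $e^{i\theta}\in\SO(2)$ acts by a diffeomorphism \cite{Da}, given on a dense open set by
\begin{equation}\label{eqn:Davis}
(u,v)\mapsto\left((u\cos\theta+\sin\theta)(\cos\theta-u\sin\theta)^{-1},\ s^mvs^n\right),\quad s=\frac{\cos\theta-u\sin\theta}{\abs{\cos\theta-u\sin\theta}}.
\end{equation}

The submanifold $\sph^{13}_k$ is defined by requiring that $v$ be orthogonal to $1$ and $u$, and in the second chart that $v'$ be orthogonal to $1$ and $u'$. It is a $\sfG$-invariant sphere, and $P^{13}_k$ is homotopy equivalent to $\RP^{13}$ \cite{RW}. On $\sph^{13}_k$ we have $vu=\bar uv$, and therefore
\begin{equation}\label{eqn:simple}
v'=(u/\abs u)^kv\qquad\text{and}\qquad s^mvs^n=s^kv.
\end{equation}
Conjugating $u$ and $u'$ thus identifies $\sph^{13}_{-k}$ with $\sph^{13}_k$, compatibly with $\sfG$ and $T$. From now on $k\geq1$.

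\subsection{Brieskorn varieties}
For $Z\in\Cpx^n$ put $Q(Z)=z_1^2+\dots+z_n^2$, and let
\[
M^{2n-1}_d=\left\{(z,Z)\in\Cpx\oplus\Cpx^n:\ z^d+Q(Z)=0,\ \abs z^2+\abs Z^2=1\right\}.
\]
For $n\geq3$ this is a closed connected manifold. With the signs of \cite{GVWZ}, the group $\SO(2)\times\SO(n)$ acts by
\[
(e^{i\theta},A)(z,Z)=(e^{2i\theta}z,\ e^{id\theta}AZ).
\]
The action commutes with the free involution $I(z,Z)=(z,-Z)$. For $d=1$, the map $(z,Z)\mapsto Z/\abs Z$ is a diffeomorphism onto $\sph^{2n-1}$ that turns $I$ into the antipodal map. We need the case $n=7$ of \cite[Theorem 9.8]{AB}; see also \cite{Gi}.

\begin{thm}[Atiyah-Bott]\label{thm:AB}
Let $k$ and $d$ be odd. If the involutions $I$ on $M^{13}_k$ and $M^{13}_d$ are smoothly conjugate, then $k\equiv\pm d\bmod 2^8$.
\end{thm}

We regard $\Cpx^7$ as $\Cpx\otimes\Im\Cay$, a subspace of the algebra $\Cay_\Cpx=\Cay\oplus i\Cay$ in which $i$ is central. For $\xi=X+iY$ with $X,Y\in\Cay$, set $\bar\xi=\bar X+i\bar Y$ and $\xi^*=\bar X-i\bar Y$. Both operations reverse products. The form $Q$ extends to the multiplicative quadratic form
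\[
Q(\xi)=\xi\bar\xi=\abs X^2-\abs Y^2+2i\bk{X,Y}.
\]

\section{The equivariant diffeomorphism between $\sph^{13}_k$ and $M^{13}_k$}

In this section $k\geq1$ is odd. We embed $\sph^{13}_k$ in the hypersurface $z^k+Q(Z)=0$, and then rescale. In the two charts put
\[
q=\frac{1+iu}{\sqrt{1+\abs u^2}},\qquad q'=\frac{i+\bar u'}{\sqrt{1+\abs{u'}^2}}.
\]
On the overlap $q=q'u/\abs u$. By (\ref{eqn:simple}), the formula
\[
\Phi=(z,Z)=\left(-Q(q),\ q^kv\right)=\left(-Q(q'),\ (q')^kv'\right)
\]
therefore defines a smooth map on $\sph^{13}_k$. Here $Z$ is a complex combination of the imaginary octonions $v$ and $uv$ (or $v'$ and $u'v'$), so $Z\in\Cpx^7$. Since $k$ is odd, $Q(Z)=Q(q)^k=-z^k$.

\begin{lem}\label{lem:equivariant}
The map $\Phi$ is $\sfG$-equivariant, and $\Phi\circ T=I\circ\Phi$.
\end{lem}
\begin{proof}
Only the $\SO(2)$ factor needs checking. We have
\[
(\cos\theta-u\sin\theta)+i(u\cos\theta+\sin\theta)=e^{i\theta}(1+iu),
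\]
and $\abs{\cos\theta-u\sin\theta}^2+\abs{u\cos\theta+\sin\theta}^2=1+\abs u^2$. So (\ref{eqn:Davis}) replaces $q$ by $e^{i\theta}qs^{-1}$ and $v$ by $s^kv$. As $s$ commutes with $q$ and $Q(s)=1$, it replaces $(z,Z)$ by $(e^{2i\theta}z,e^{ik\theta}Z)$.
\end{proof}

Let $\alpha(r)=\sum_j\binom{k}{2j}r^j$ and $\beta(r)=\sum_j\binom{k}{2j+1}r^j$. Both are positive and non-decreasing for $r\geq0$.

\begin{lem}\label{lem:embedding}
The map $\Phi$ is an injective immersion. On its image, $\abs z\leq1$ and $\abs Z^2=\alpha(1-\abs z^2)$.
\end{lem}
\begin{proof}
Multiplying out gives $qq^*=q^*q=1+iw$, where
\[
(z,w)=\frac{\left(\abs u^2-1-2i\Re u,\ 2\Im u\right)}{1+\abs u^2}=\frac{\left(1-\abs{u'}^2-2i\Re u',\ 2\Im u'\right)}{1+\abs{u'}^2}.
\]
So $(z,w)$ lies in the unit sphere of $\Cpx\oplus\Im\Cay$, and $u$ and $u'$ are its stereographic coordinates. Write $Z=X+iY$. Since $vv^*=1$ and $(iw)^2=\abs w^2=1-\abs z^2$,
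\[
\abs Z^2+i(XY-YX)=ZZ^*=(1+iw)^k=\alpha(1-\abs z^2)+i\beta(1-\abs z^2)\,w.
\]
This gives the formula for $\abs Z^2$. It also expresses $w$, and hence $u$ or $u'$, as a smooth function of $(z,Z)$. Finally $(q^*)^kZ=(1+iw)^kv=\alpha v+i\beta wv$ with $\alpha>0$, which recovers $v$ smoothly. The same identity in the second chart recovers $v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffeo}]
The scalings $(z,Z)\mapsto(r^2z,r^kZ)$, $r>0$, preserve the equation $z^k+Q(Z)=0$ and commute with $\sfG$ and $I$. Each of their orbits in $\Cpx^8\setminus\{0\}$ crosses the unit sphere once, transversally. Following $\Phi$ by the projection along these orbits, we obtain a smooth equivariant map $\Psi:\sph^{13}_k\to M^{13}_k$ carrying $T$ to $I$.

The function $\abs Z^2-\alpha(1-\abs z^2)$ vanishes on the image of $\Phi$. Its derivative along the scaling orbits is positive wherever $\abs z\leq1$ and $Z\neq0$. So an orbit meets the image at most once and is never tangent to it. Thus $\Psi$ is an injective immersion between closed connected $13$-manifolds, hence a diffeomorphism.
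\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fake}]
By Theorem \ref{thm:diffeo}, a diffeomorphism $P^{13}_k\to\RP^{13}$ would lift to a conjugacy between the involutions $I$ on $M^{13}_k$ and $M^{13}_1$. Theorem \ref{thm:AB} then gives $k\equiv\pm1\bmod256$.
\end{proof}

\section{The invariant metrics on a totally geodesic $M^7_k$}

Throughout Sections 4--6, $k\geq3$ is odd. We first reduce Theorem \ref{thm:obstruction} to dimension $7$, and then record what symmetry alone says about the metric.

\begin{lem}\label{lem:reduction}
For every $\sfG$-invariant metric, $M^{13}_k$ contains a totally geodesic copy of $M^7_k$ whose induced metric is $\SO(2)\times\SO(4)$ invariant.
\end{lem}
\begin{proof}
Write $\Cay=\Qua\oplus\Qua\ell$. For unit quaternions $h_1,h_2$, the map
\[
x+y\ell\mapsto h_2x\bar h_2+(h_1y\bar h_2)\ell
\]
is an automorphism, as one sees from the product $(x+y\ell)(x'+y'\ell)=(xx'-\bar y'y)+(y'x+y\bar x')\ell$. These automorphisms induce all of $\SO(4)$ on $\Qua\ell$. One of them is $\sigma(x+y\ell)=x-y\ell$.

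As $k$ is odd, $(-1,\sigma)\in\sfG$ acts by $(z,Z)\mapsto(z,-\sigma Z)$. Its fixed point set is totally geodesic and is given by $Z\in\Cpx\otimes\Qua\ell=\Cpx^4$. This is $M^7_k$, and $\SO(2)\times\SO(4)$ acts on it in the standard way.
\end{proof}

Fix an $\SO(2)\times\SO(4)$ invariant metric on $M=M^7_k$. Identify $\Cpx\otimes\Qua$ with the complex $2\times2$ matrices. Then $Q=\det$, and $(h_1,h_2)\in\SU(2)\times\SU(2)$ acts by $Z\mapsto h_1Zh_2^{-1}$. By the singular value decomposition, the orbits in $M$ are the level sets of $\abs z$. The two singular orbits are $B_-=\{z=0\}$, of codimension two, and $B_+$, where the singular values of $Z$ coincide.

Let $L$ be the distance from $B_-$ to $B_+$. We use two standard facts, see \cite[Section 1]{GWZ}. A unit speed geodesic leaving $B_-$ orthogonally reaches $B_+$ at time $L$. The normal exponential map of $B_-$ sends the open disk bundle of radius $L$ diffeomorphically onto $M\setminus B_+$.

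Let $F\subset M$ be the $3$-manifold on which $Z=\diag(\lambda,\mu)$. It is the fixed point set of the isometry $\tau$ that conjugates $Z$ by $\diag(i,-i)$, so it is totally geodesic. Put
\[
\frakm=\{(\hat x,\hat y):x,y\in\Cpx\}\subset\su(2)\oplus\su(2),\qquad\hat x=\begin{pmatrix}0&x\\-\bar x&0\end{pmatrix}.
\]
We write elements of $\frakm$ as $(x,y)\in\Cpx^2$ and view them as Killing fields. Since $\tau$ acts on $\frakm$ by $-1$, they are orthogonal to $F$. At a point of $F$ the value of $(x,y)$ is
\[
\hat xZ-Z\hat y=\begin{pmatrix}0&\mu x-\lambda y\\ \mu\bar y-\lambda\bar x&0\end{pmatrix}.
\]
Off $B_+$ we have $\abs\lambda\neq\abs\mu$, so evaluation maps $\frakm$ isomorphically onto the normal space of $F$. Where $\lambda=\mu$, the field $(x,y)$ vanishes exactly when $x=y$.

The group contains the circle of isometries
\[
\rho_\psi(z,Z)=\left(e^{i\psi}z,\ Z\,\diag(1,e^{ik\psi})\right),
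\]
induced by $(e^{i\psi/2},1,\diag(e^{ik\psi/2},e^{-ik\psi/2}))$. It preserves $F$, fixes $p_-=(0,\diag(\sqrt2,0))$, and acts on $\frakm$ by $(x,y)\mapsto(x,e^{ik\psi}y)$. The differential $dz$ identifies the normal plane $\nu$ of $B_-$ at $p_-$ with $\Cpx$. Hence $\tau$ fixes $\nu$ pointwise, and $\rho_\psi$ rotates it through the angle $\psi$.

Let $c:\Real\to F$ be a unit speed geodesic with $c(0)=p_-$ and $c'(0)\in\nu$. After applying some $\rho_\psi$, we may assume that $\lambda=\mu$ at $p_+=c(L)$. Let $g_t(x,y)$ be the squared length of the field $(x,y)$ at $c(t)$. Conjugation by $\diag(e^{i\phi},e^{-i\phi})$ fixes $F$ pointwise and multiplies $\frakm$ by $e^{2i\phi}$, so $g_t$ is a Hermitian form on $\Cpx^2$. Moreover,
\begin{equation}\label{eqn:rotate}
\abs{(x,y)}^2=g_t(x,e^{-ik\psi}y)\quad\text{at the point }\rho_\psi c(t).
\end{equation}
Take first $t=0$, and then $\psi=\pi$, noting that $\rho_\pi c(t)=c(-t)$ and that $k$ is odd. We obtain constants $a,b>0$ with
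\begin{equation}\label{eqn:symmetry}
g_0(x,y)=a\abs x^2+b\abs y^2,\qquad g_{-t}(x,y)=g_t(x,-y).
\end{equation}

\begin{lem}\label{lem:ends}
The following hold at the two ends of $c|_{[0,L]}$.
\begin{enumerate}
\item The orbit $B_-$ is totally geodesic, and $\nabla_{c'(0)}V=0$ for all $V\in\frakm$.
\item For $X=(1,-1)\in\frakm$, the second fundamental form of $B_+$ at $p_+$ satisfies $\bk{\mathrm{II}(X,X),c'(L)}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The isometry $\rho=\rho_{2\pi/k}$ sends $(z,Z)$ to $(e^{2\pi i/k}z,Z)$. Its fixed point set is $B_-$, and it preserves $V$. For $v\in\nu$ the vector $\nabla_vV$ is orthogonal to $F$, because $V$ is and $F$ is totally geodesic. It is therefore the value at $p_-$ of a field in $\frakm$, so it is fixed by $\rho$. Hence $\nabla_{\rho v-v}V=0$, and $\rho-1$ is invertible on $\nu$.

(2) Conjugation by $\hat1\in\SU(2)$ fixes $p_+$ and $X$, and acts on $F$ by exchanging $\lambda$ and $\mu$. It preserves the normal line at $p_+$ of the $2$-torus $F\cap B_+$ in $F$, which is spanned by $c'(L)$. Since it moves $c(0)$, it must reverse $c'(L)$. So $\bk{\mathrm{II}(X,X),c'(L)}$ equals its own negative.
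\end{proof}

\section{Rigidity of non-negatively curved metrics}

We now show that in non-negative curvature the forms $g_t$ depend on one function only. The second variation argument follows \cite[Lemma 2.1]{GVWZ}.

\begin{prop}\label{prop:rigidity}
If $M$ has non-negative curvature, then there is a smooth function $\delta$ on $[0,L]$ such that
\begin{equation}\label{eqn:delta}
g_t(x,y)=a\abs x^2+b\abs y^2-\delta(t)\abs{ax+by}^2,\qquad0\leq t\leq L.
\end{equation}
Moreover $\delta(L)>0$, and $\delta$ vanishes to infinite order at $t=0$.
\end{prop}
\begin{proof}
Let $E$ be the parallel field along $c$ with $E(L)=X(p_+)\neq0$. It is orthogonal to $F$, so $E(0)=V_0(p_-)$ for some non-zero $V_0=(x_0,y_0)\in\frakm$. Thus $E$ is tangent to $B_\pm$ at the two ends. The segment $c|_{[0,L]}$ is a shortest path from $B_-$ to $B_+$, and by Lemma \ref{lem:ends} the boundary terms in the second variation along $E$ vanish. Therefore
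\[
0\leq-\int_0^L\bk{R(E,c')c',E}\,dt.
\]
As $R(\cdot,c')c'$ is positive semi-definite, $R(E,c')c'=0$ on $[0,L]$. So $E$ is a Jacobi field. By Lemma \ref{lem:ends}(1) it has the same initial data as $V_0$, and hence $E=V_0$ on $[0,L]$.

Every $V\in\frakm$ is a Jacobi field along $c$, so
\[
\bk{E,V}''=-\bk{R(E,c')c',V}=0\qquad\text{and}\qquad\bk{E,V}'(0)=0.
\]
Thus $\bk{V_0,V}$ is constant, which says that $V_0$ lies in the kernel of the Hermitian form $g_0-g_t$. The fields $V=(x,x)$ vanish at $p_+$, so they are orthogonal to $V_0$ at $p_-$, that is, $ax_0+by_0=0$. A Hermitian form on $\Cpx^2$ with such a vector in its kernel is a real multiple of $\abs{ax+by}^2$. This proves (\ref{eqn:delta}), and $g_L(1,1)=0$ gives $\delta(L)=1/(a+b)$.

On $[0,L]$ we have
\[
\delta(t)=\frac{a-g_t(1,0)}{a^2}=\frac{g_t(1,-1)-g_t(1,1)}{4ab}.
\]
Both expressions are smooth for all $t\in\Real$. By (\ref{eqn:symmetry}), the first is even and the second is odd. So the Taylor series of $\delta$ at $0$ is zero.
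\end{proof}

\section{Proof of Theorem \ref{thm:obstruction}}

The remaining ingredient is a standard form of the Gauss equation.

\begin{lem}\label{lem:Gauss}
Let $U$ and $W$ be commuting Killing fields on a non-negatively curved manifold. Wherever they are linearly independent,
\[
\bk{\nabla\abs U^2,\nabla\abs W^2}\leq\abs{\nabla\bk{U,W}}^2.
\]
\end{lem}
\begin{proof}
The Killing equation and $\nabla_UW=\nabla_WU$ give
\[
\nabla_UW=-\tfrac12\nabla\bk{U,W},\qquad\nabla_UU=-\tfrac12\nabla\abs U^2,\qquad\nabla_WW=-\tfrac12\nabla\abs W^2.
\]
The functions $\bk{U,W}$, $\abs U^2$ and $\abs W^2$ are constant on the integral surfaces of $U$ and $W$. So these surfaces are flat, and the three vectors above are normal to them. The Gauss equation then reads
\[
0\leq\bk{R(U,W)W,U}=\abs{\nabla_UW}^2-\bk{\nabla_UU,\nabla_WW}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
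Suppose that such a metric exists. By Lemma \ref{lem:reduction}, $M=M^7_k$ has a non-negatively curved invariant metric. Let $\delta$ be as in Proposition \ref{prop:rigidity}, and choose $t_1\in(0,L)$ with $\delta(t_1)>0$.

The factor $\SO(2)$ preserves $F$ and moves $p_-$ along a circle in $B_-$. Since the normal exponential map is a diffeomorphism, the map
\[
(\theta,te^{i\psi})\mapsto e^{i\theta}\cdot\rho_\psi c(t),\qquad\abs\theta<\pi/k,\quad0\leq t<L,
\]
is a smooth chart of $F$. The function $t$ is the distance to $B_-$, so $\abs{\nabla t}=1$. As $\psi$ is a polar angle in a smooth chart, there is a constant $C$ with $\abs{\nabla\psi}\leq C/t$ for $\theta=0$ and $0<t\leq t_1$. These gradients are taken in $F$.

The fields $U=(1,0)$ and $W=(0,1)$ lie in different $\su(2)$ factors, so they commute. They are independent on $F\setminus B_+$ and are preserved by $\SO(2)$. By (\ref{eqn:rotate}) and (\ref{eqn:delta}), in our chart
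\[
\abs U^2=a-a^2\delta(t),\qquad\abs W^2=b-b^2\delta(t),\qquad\bk{U,W}=-ab\,\delta(t)\cos k\psi.
\]
As functions on $M$ all three are $\tau$-invariant, so along $F$ their gradients are tangent to $F$ and can be computed in $F$. Lemma \ref{lem:Gauss} at $\theta=0$ and $\psi=\pi/(2k)$ gives $(\delta')^2\leq k^2\delta^2\abs{\nabla\psi}^2$. Hence
\[
\abs{\delta'(t)}\leq\frac{kC}{t}\abs{\delta(t)}\qquad\text{for }0<t\leq t_1.
\]
It follows that $t^{-2kC}\delta(t)^2$ is non-increasing on $(0,t_1]$. It is positive at $t_1$. But it tends to $0$ as $t\to0$, because $\delta$ vanishes to infinite order there. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:even}}

In this section $d=2l$ is even. We show that $M^{13}_d$ is a homogeneous $\sph^7$-bundle over $\sph^6=\sfGt/\SU(3)$.

\begin{proof}[Proof of Theorem \ref{thm:even}]
For $(z,Z)\in M^{13}_d$ write $z^l+Z=X+iY\in\Cay_\Cpx$. This element is non-zero, and $Q(z^l+Z)=z^d+Q(Z)=0$. So $X$ and $Y$ are orthogonal and have the same positive length. Hence $j=YX^{-1}$ is a unit imaginary octonion, and $z^l+Z=(1+ij)X$.

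Let $w$ be the component of $X$ orthogonal to $1$ and $j$. Since $(1+ij)j=-i(1+ij)$, the element $(1+ij)(X-w)$ is a complex multiple of $1+ij$. Comparing the coefficients of $1$ gives
\[
z^l+Z=z^l(1+ij)+(1+ij)w,\qquad\abs Z^2=\abs z^d+2\abs w^2.
\]
Conversely, the first formula defines a point of $M^{13}_d$ for every triple $(j,z,w)$ with $j\in\sph^6$, $w\perp1,j$ and $\abs z^2+\abs z^d+2\abs w^2=1$. The two constructions are smooth and inverse to each other. On triples, $\sfGt$ acts in the obvious way, and $e^{i\theta}$ acts by
\[
(j,z,w)\mapsto(j,\ e^{2i\theta}z,\ e^{-d\theta j}w).
\]

Projecting $(z,w)$ radially to the unit sphere, we identify $M^{13}_d$ equivariantly with $\sfGt\times_{\SU(3)}\sph^7$. Here $\sph^7\subset\Cpx\oplus\Cpx^3$, and $\SO(2)$ acts on it linearly, commuting with $\SU(3)$. Give $\sfGt$ a bi-invariant metric and $\sph^7$ the round metric. The quotient of the product metric is $\sfG$-invariant, and it has non-negative curvature by O'Neill's formula.
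\end{proof}

\end{document}
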